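\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,enumitem}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\ov}{\overline}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Span}{\operatorname{Span}}
\newcommand{\Star}{\operatorname{Star}}
\newcommand{\Id}{\operatorname{Id}}

\begin{document}

\title{Differential realizations of stacky fans}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
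Gillam and Molcho attach to a KM fan $F$ a log differentiable space $Y(F)$. They ask which spaces arise in this way and how much of the category of fans is retained. We characterize the spaces $Y(F)$ intrinsically and describe all maps between them. The unfolding of $F$ classifies $Y(F)$ up to products with Euclidean spaces. Our main result is a rigidity theorem, which shows that for complete fans, of any rank and with arbitrary singularities, the unfolding classifies $Y(F)$ itself. For fans which are not complete the isomorphism problem is undecidable. The expected topological description of the compact spaces $Y(F)$ turns out to be equivalent to the smooth Poincar\'e conjecture in dimension four.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

A \emph{KM fan} $F=(N,F,\{F_\sigma\})$ is a fan in $N_\RR$ with a compatible choice of lattices $F_\sigma$, one for each cone \cite{GM}. It has an algebraic realization $X(F)$, which is a Deligne-Mumford stack, and a differential realization $Y(F)$, which is a partial compactification of $N_\RR$ with generalized corners. Gillam and Molcho ask two questions about a realization functor: what is its essential image, and in what sense is it full and faithful? They answer both for the algebraic realization of lattice KM fans, and leave both open for $Y$. This paper answers them for $Y$.

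The answers are phrased in terms of \emph{piecewise maps} of fans. These respect cones and lattice data, but need only be linear on each cone separately. We prove the following.
\begin{enumerate}
\item Homotopy classes of morphisms $Y(F)\to Y(F')$ are the same as piecewise maps $F\to F'$, and each class is an affine space (Theorem~\ref{thm:maps}).
\item $Y(F)$ and $Y(F')$ become isomorphic after multiplying by Euclidean spaces iff $F$ and $F'$ are piecewise isomorphic, iff their rigidified unfoldings are isomorphic (Theorem~\ref{thm:stable}).
\item For complete fans the Euclidean factors can be cancelled: every piecewise isomorphism is induced by an isomorphism $Y(F)\to Y(F')$ (Corollary~\ref{cor:complete}).
\item In general they cannot be cancelled. No algorithm decides whether two piecewise isomorphic smooth KM fans in $\ZZ^7$ have isomorphic differential realizations (Theorem~\ref{thm:undecidable}).
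\item A manifold with generalized corners and finitely many strata is of the form $Y(F)$ iff some vector group acts on it, simply transitively on the interior, so as to trivialize the log tangent bundle (Theorem~\ref{thm:image}).
\item A compact manifold with generalized corners is of the form $Y(F)$ iff it has the combinatorial type of a complete KM fan, its strata are contractible, and its four-dimensional faces are of this form. The last condition is redundant iff every homotopy $4$-sphere is diffeomorphic to $S^4$ (Theorem~\ref{thm:compactimage}).
\end{enumerate}

Statements (3)--(6) all use one rigidity theorem (Theorem~\ref{thm:rigidity}). The difficulty is that a piecewise linear homeomorphism need not become a diffeomorphism when its creases are smoothed. If one tries to build a diffeomorphism one stratum at a time, each stratum contributes a possibly exotic sphere. We show that these spheres form a cocycle and remove it by twisting on smaller strata. In dimension four, where no such argument is available, the explicit shape of maps between realizations shows that the spheres are standard.

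\subsection*{Previous work}
Manifolds with generalized corners are due to Joyce \cite{J}, and appear in the language of log geometry in \cite{GM1}. Their monoidal complexes were studied by Kottke and Melrose \cite{KM} and Kottke \cite{Ko}. Our piecewise maps are the maps of these complexes, or of the corresponding fans in the sense of Kato \cite{Ka}.

The closest precedents for (3) and (6) concern ordinary corners. Wiemeler \cite{W} proved that combinatorially equivalent simple polytopes are diffeomorphic. He and Davis \cite{D} studied manifolds with corners whose faces are contractible, and noted the special role of four-dimensional faces. We assume neither that the fans are simplicial nor that they are polytopal, and in this generality the face poset no longer determines the space. Our obstruction argument follows the pattern of Munkres' smoothing theory \cite{Mu}. The shearing in the proof of (2) is Klee's trick \cite{Kl}. A relative of (5) is the description by Zung and Minh \cite{ZM} of hyperbolic domains of $\RR^n$-actions by complete simplicial fans. Statement (4) is a reduction to Novikov's theorem on recognizing spheres.

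Combining (3) with a theorem of Adiprasito and Pak \cite{AP} gives a differential form of strong factorization in every rank (Corollary~\ref{cor:factorization}). This does not prove Oda's algebraic strong factorization conjecture, which Tschinkel and Zhang \cite{TZ} have established in rank three.

\subsection*{Conventions and notation}
We follow the notation of \cite{GM}. Vector spaces are real and finite dimensional, and fans are finite. A \emph{toric monoid} is a finitely generated saturated submonoid of a lattice. A fan is \emph{complete} iff its cones cover the ambient vector space. A map $f:Z\to Y$ is an isomorphism \emph{over} $U\subseteq Y$ iff $f^{-1}(U)\to U$ is an isomorphism.

\section{Spaces and Fans}

We begin with a concrete description of the differential realization. It applies to a slightly larger class of fans, which we shall need later.

\subsection{Log manifolds}\label{section:logmanifolds}

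For a toric monoid $P$, let $Y(P):=\Hom(P,\RR_{\geq0})$, where $\RR_{\geq 0}$ is a monoid under multiplication. Let $\chi^p$ be evaluation at $p\in P$. Generators of $P$ embed $Y(P)$ as a closed subset of some $\RR^r$. A function on an open subset of $Y(P)$ is \emph{smooth} iff it extends locally to a smooth function on $\RR^r$. Let $\M$ be the sheaf of functions which are locally of the form $e^g\chi^p$ with $g$ smooth, and set $\ov{\M}:=\M/\M^*$.

\begin{defn}
A \emph{log manifold}, or \emph{manifold with generalized corners}, is a second countable Hausdorff space $Z$ with a sheaf of functions $\M_Z$, locally isomorphic to an open subset of some $Y(P)$. A \emph{morphism} is a continuous map pulling back sections of $\M$ to sections of $\M$.
\end{defn}

Log manifolds form a full subcategory of the category of log differentiable spaces of \cite{GM}; see Lemma~\ref{lem:reduced}. They have smooth partitions of unity.

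A point $z\in Z$ has a chart in $Y(Q)\times\RR^d$, where $Q=\ov{\M}_{Z,z}$ is sharp and $z$ lies over the \emph{vertex} of $Y(Q)$. This is the point where $\chi^q=0$ for all $q\neq0$. The \emph{strata} of $Z$ are the connected components of the loci where $\ov{\M}_Z$ has a given rank. They are smooth manifolds. The locus of rank zero is the \emph{interior}; it is dense, so it determines any morphism out of $Z$.

\subsection{Real KM fans}\label{section:realfans}

\begin{defn}
A \emph{real KM fan} in a vector space $V$ is a fan $F$ of sharp polyhedral cones in $V$, together with a lattice $F_\sigma$ of full rank in $\Span\sigma$ for each $\sigma\in F$. We require that $\sigma$ be rational with respect to $F_\sigma$ and that $F_\tau=F_\sigma\cap\Span\tau$ for $\tau\leq\sigma$. The \emph{rank} of $F$ is $\dim V$. We set
\[
P_\sigma:=F_\sigma\cap\sigma,\qquad Q_\sigma:=\Hom(P_\sigma,\NN),
\]
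and call $F$ \emph{smooth} iff every $P_\sigma$ is free.

A \emph{piecewise map} $A:F\to F'$ is a map between the unions of the cones which takes each $\sigma\in F$ linearly into some $\sigma'\in F'$, with $A(P_\sigma)\subseteq P_{\sigma'}$. A \emph{morphism} is a linear map $V\to V'$ restricting to a piecewise map.
\end{defn}

A KM fan gives a real KM fan in $N_\RR$ by forgetting $N$. A smooth real KM fan is a simplicial fan with a chosen generator on each ray. Thus a piecewise isomorphism between smooth fans is just an isomorphism of simplicial complexes.

For $\sigma\in F$, choose a lattice $L$ of full rank in $V$ with $L\cap\Span\sigma=F_\sigma$, and put $Y(\sigma):=Y(\sigma^\lor\cap L^\lor)$. Identify its interior with $V$ by $\chi^m(x)=e^{-\langle m,x\rangle}$.

Linear functions vanishing on $\sigma$ are smooth on $Y(\sigma)$. Hence $e^{-\langle m,x\rangle}$ is a section of $\M$ for every $m\in V^\lor$ which restricts to an element of $Q_\sigma$. It follows that $Y(\sigma)$ is independent of $L$ and functorial for morphisms. Gluing along faces gives the log manifold $Y(F)$. It is Hausdorff by the usual argument with a hyperplane separating two cones along their common face. For a KM fan this is the differential realization of \cite[\S2.6]{GM}, since the finite groups in that construction have trivial differential realization.

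Translation extends to an action of $V$ on $Y(F)$. The strata are its orbits $O_\sigma=V/\Span\sigma$, and the closure of $O_\sigma$ is $Y(\Star\sigma)$. A complement to $\Span\sigma$ determines a splitting
\begin{equation}\label{splitting}
Y(\sigma)=Y(Q_\sigma)\times O_\sigma .
\end{equation}
For $u\in V$, the path $tu$ converges to a point of $O_\sigma$ as $t\to\infty$ iff $u$ is in the relative interior of $\sigma$. If $u$ is in no cone, this path has no limit point. The closure $\ov\sigma$ of $\sigma$ in $Y(\sigma)$ is compact, because all $\chi^m$ are at most $1$ on it. Consequently $Y(F)$ is compact iff $F$ is complete, and in that case it is the union of the sets $\ov\sigma$.

\begin{lem}\label{lem:completion}
Every real KM fan $F$ is a subfan of a complete real KM fan $T$ in which it is \emph{full}: a cone of $T$ lies in $F$ whenever all its rays do. If $F$ is smooth then $T$ can be taken smooth.
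\end{lem}

\begin{proof}
Every finite real fan is a subfan of a complete one \cite{EI}. Take such a completion and perform stellar subdivisions at all cones not in $F$, in order of decreasing dimension. Choose generators of the rays not in $F$. Each resulting cone is spanned by some $\sigma\in F$ and some of these generators $u_1,\dots,u_k$, which are independent modulo $\Span\sigma$. Give it the lattice $F_\sigma\oplus\ZZ u_1\oplus\cdots\oplus\ZZ u_k$.
\end{proof}

\section{Maps and Stable Isomorphism}

\subsection{Tropicalization}

Regard a real KM fan $F$ as a finite space whose nonempty open sets are its subfans. Let $\Q$ be the sheaf on this space with stalks $Q_\sigma$, whose generization maps are given by restriction.

\begin{defn}
A \emph{tropical map} from a log manifold $Z$ to $F$ is a continuous map $\pi:Z\to F$ with a homomorphism $\pi^{-1}\Q\to\ov{\M}_Z$ which takes nonzero elements to nonzero elements on each stalk. It is a \emph{marking} iff this homomorphism is an isomorphism and $\dim Z$ is the rank of $F$.
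\end{defn}

The space $Y(F)$ has a tautological marking, so a morphism $Z\to Y(F)$ induces a tropical map $Z\to F$. We say that the morphism \emph{lifts} this tropical map.

\begin{prop}\label{prop:lifts}
Let $F$ be a real KM fan in $V$. Every tropical map $Z\to F$ has a lift. The group $C^\infty(Z,V)$ acts simply transitively on the set of lifts by $(g\cdot f)(z):=g(z)\cdot f(z)$.
\end{prop}

\begin{proof}
First suppose that $Z$ maps into the set of faces of one cone $\sigma$, and put $S:=\sigma^\lor\cap L^\lor$. The tropical map is then equivalent to a homomorphism $S\to S/S^*=Q_\sigma\to\ov{\M}_Z(Z)$. A lift is a lifting of this to a homomorphism $S\to\M_Z(Z)$.

Since $\M_Z$ is the preimage of $\ov{\M}_Z$ in $\M_Z^{\rm gp}$, it is the same to lift $L^\lor\to\ov{\M}_Z^{\rm gp}$ to $\M_Z^{\rm gp}$. The group $L^\lor$ is free, so this is possible locally. Any two liftings differ by a unique homomorphism $m\mapsto e^{-\langle m,g\rangle}$, with $g$ a smooth $V$-valued function.

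In general, therefore, the sheaf of lifts is a torsor under the sheaf of smooth $V$-valued functions. A partition of unity provides a global section.
\end{proof}

Call two morphisms $Z\to Z'$ \emph{homotopic} iff they are the restrictions to $Z\times\{0\}$ and $Z\times\{1\}$ of a morphism $Z\times\RR\to Z'$.

\begin{thm}\label{thm:maps}
A morphism $f:Y(F)\to Y(F')$ determines, functorially, a piecewise map $A:F\to F'$, called its \emph{tropicalization}. Every piecewise map occurs. The morphisms with a given tropicalization form one homotopy class, which is an affine space under $C^\infty(Y(F),V')$. If $A_\sigma:V\to V'$ is any linear extension of $A|\sigma$, then on $V$ we have
\begin{equation}\label{adapted}
f=A_\sigma+g_\sigma,\qquad g_\sigma\in C^\infty(Y(\sigma),V').
\end{equation}
\end{thm}

\begin{proof}
Consider a tropical map $Y(F)\to F'$. The sheaf $\ov{\M}$ is constant on $O_\sigma$. The local description in the previous proof shows that the image cone $\sigma'$ and the map on stalks $Q_{\sigma'}\to Q_\sigma$ are locally constant on $O_\sigma$, hence constant. Dualizing gives $P_\sigma\to P_{\sigma'}$. Compatibility with generization says that these maps glue to a piecewise map. The construction is reversible, so tropical maps $Y(F)\to F'$ are the same as piecewise maps.

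Now apply Proposition~\ref{prop:lifts}. The lifts $f$ and $g\cdot f$ are homotopic through $(tg)\cdot f$. Conversely, $Y(F)\times\RR$ is the realization of $F$ regarded as a fan in $V\times\RR$, so homotopic maps have the same tropicalization. Finally, $A_\sigma$ extends to a morphism $Y(\sigma)\to Y(F')$ lifting the same tropical map as $f|Y(\sigma)$, which gives \eqref{adapted}.
\end{proof}

\subsection{Unfolding}

Recall from \cite[\S4.3]{GM} that the \emph{rigidified unfolding} $\UU^{\rm rig}(F)$ of a KM fan has the same cones and lattice data as $F$, placed in the lattice $(\varinjlim F_\sigma)/{\rm torsion}$.

\begin{thm}\label{thm:stable}
For KM fans $F$, $F'$ of ranks $n$, $n'$, the following are equivalent:
\begin{enumerate}
\item $Y(F)\times\RR^a\cong Y(F')\times\RR^b$ for some $a,b$.
\item $F$ and $F'$ are piecewise isomorphic.
\item $\UU^{\rm rig}(F)$ and $\UU^{\rm rig}(F')$ are isomorphic KM fans.
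\item $Y(F)\times\RR^{n'}\cong Y(F')\times\RR^{n}$.
\end{enumerate}
\end{thm}

\begin{proof}
A piecewise isomorphism identifies the direct limits of the lattice data, and every KM fan is piecewise isomorphic to its rigidified unfolding. Hence (2) and (3) are equivalent. Clearly (4) implies (1), and (1) implies (2) by tropicalization.

Suppose $A:F\to F'$ is a piecewise isomorphism. The graphs of $A$ on the cones and lattice data form a real KM fan $G$ in $V\times V'$. Choose $f$ with tropicalization $A$, and consider the mutually inverse shears
\[
(x,x')\mapsto(x,\,x'\pm f(x)).
\]
By \eqref{adapted}, each is the sum of a linear shear and the function $(0,\pm g_\sigma)$. This function is smooth on $Y(\sigma)\times V'$, and also on the chart of $Y(G)$ lying over $Y(\sigma)$. The shears therefore extend to inverse morphisms between $Y(F)\times V'$ and $Y(G)$. By symmetry $Y(G)\cong V\times Y(F')$, which proves (4).
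\end{proof}

\subsection{Two lemmas}

Let $Z$ be marked by $F$. Then $Z_\sigma:=\pi^{-1}(\sigma)$ is a manifold whose dimension is the codimension of $\sigma$. A lift $f$ of the marking restricts to smooth maps $f_\sigma:Z_\sigma\to O_\sigma$.

We call the closure of $Z_\sigma$ a \emph{face} of $Z$. Near a point of $Z_\tau$ it is modelled on $Y(Q_\tau\cap\sigma^\perp)\times\RR^d$, so it is a log manifold marked by $\Star\sigma$. The restriction of $f$ to the face lifts this marking.

The first lemma is a form of the inverse function theorem (cf.\ \cite{J}).

\begin{lem}\label{lem:inverse}
Let $f$ lift a marking. If $f_\sigma$ is a local diffeomorphism at $z\in Z_\sigma$, then $f$ is a local isomorphism at $z$.
\end{lem}

\begin{proof}
Take a chart in $Y(Q_\sigma)\times\RR^d$ at $z$ which is compatible with the marking. In terms of \eqref{splitting}, Proposition~\ref{prop:lifts} gives
\[
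f(y,t)=\big(g(y,t)\cdot y,\;h(y,t)\big),
\]
where $g$ and $h$ are smooth with values in $\Span\sigma$ and $O_\sigma$. Embed $Y(Q_\sigma)$ in $\RR^r$ using nonzero generators. The action of $\Span\sigma$ extends to a diagonal action on $\RR^r$. After extending $g$ and $h$, the same formula defines a smooth map near $z$ in $\RR^r\times\RR^d$.

The derivative of this map at $z$ is block triangular with invertible diagonal blocks. Since $Y(Q_\sigma)$ is invariant, the preimage of $Y(Q_\sigma)\times O_\sigma$ is locally $Y(Q_\sigma)\times\RR^d$. Thus $f$ is a local homeomorphism identifying the smooth functions. It multiplies each $\chi^q$ by a unit, so it also identifies the sheaves $\M$.
\end{proof}

The second lemma will take care of dimension four.

\begin{lem}\label{lem:disc}
Let $G$ be a complete real KM fan in $V$. Let $f:Y(G)\to Y(G')$ be a morphism whose tropicalization $A$ is injective on each cone. Fix a Euclidean norm on $V'$. For large $R$, the set $\{x\in V:|f(x)|\leq R\}$ is diffeomorphic to a closed disc.
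\end{lem}

\begin{proof}
Let $m_1,\dots,m_r$ generate $\sigma^\lor\cap L^\lor$. The function $g_\sigma$ in \eqref{adapted} is $H(\chi^{m_1},\dots,\chi^{m_r})$ for a smooth function $H$ on $\RR^r$. For $x\in\sigma$ the arguments lie in $[0,1]$. So both $g_\sigma(x)$ and its radial derivative
\[
(dg_\sigma)_x(x)=-\sum_i\langle m_i,x\rangle\,e^{-\langle m_i,x\rangle}\,\partial_iH
\]
are bounded on $\sigma$. As $G$ is complete, $f(x)-A(x)$ and $df_x(x)-A(x)$ are bounded on $V$.

We also have $|A(x)|\geq c|x|$ for some $c>0$. Hence $|f(x)|\to\infty$, and $\langle df_x(x),f(x)\rangle>0$ outside some ball. If $R$ exceeds the maximum of $|f|$ on that ball, each ray from the origin meets $\{|f|=R\}$ exactly once, and transversally. The set in question is therefore bounded by a smooth radial graph.
\end{proof}

\section{Rigidity}

\subsection{The rigidity theorem}

\begin{thm}\label{thm:rigidity}
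Let $F$ be a complete real KM fan and $Z$ a compact log manifold marked by $F$. Suppose that every $Z_\sigma$ is contractible, and that every four-dimensional face of $Z$ is isomorphic to the realization of a real KM fan. Then the marking lifts to an isomorphism $Z\to Y(F)$.
\end{thm}

Here contractible spaces are understood to be nonempty. We record two consequences before giving the proof.

\begin{cor}\label{cor:complete}
Every piecewise isomorphism between complete real KM fans is the tropicalization of an isomorphism of their realizations. In particular, complete KM fans $F$, $F'$ satisfy $Y(F)\cong Y(F')$ iff $\UU^{\rm rig}(F)\cong\UU^{\rm rig}(F')$.
\end{cor}

\begin{proof}
A piecewise isomorphism $F'\to F$ marks $Y(F')$ by $F$. The strata of $Y(F')$ are vector spaces and its faces are realizations of star fans, so the theorem applies. The second statement now follows from Theorem~\ref{thm:stable}.
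\end{proof}

The \emph{blowup} of a smooth KM fan at a nonzero cone is the stellar subdivision at the sum of the generators of that cone, with this sum as the new generator. It is again a smooth KM fan. Its realization is the usual blowup of the corresponding corner \cite{KM}.

\begin{cor}\label{cor:factorization}
Any two smooth complete KM fans $F$, $F'$ of the same rank have iterated blowups $G$, $G'$ with $Y(G)\cong Y(G')$.
\end{cor}

\begin{proof}
The simplicial complexes of $F$ and $F'$ are PL spheres of the same dimension. By \cite{AP}, PL homeomorphic complexes have isomorphic iterated stellar subdivisions. Perform these subdivisions as blowups and apply Corollary~\ref{cor:complete}.
\end{proof}

\subsection{Homotopy spheres}\label{section:spheres}

We shall use the following facts.
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} Smooth homotopy spheres of dimensions $1,2,3,5,6$ are diffeomorphic to the standard sphere \cite{MT}, \cite{KeM}, \cite{S}.
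\item\label{S2} A smooth $4$-manifold obtained by gluing two discs along their boundaries is diffeomorphic to $S^4$ \cite{C}.
\item\label{S3} For $d\geq7$, oriented homotopy $d$-spheres up to diffeomorphism form an abelian group $\Theta_d$ under connected sum. Every element is obtained by gluing two discs. A homotopy sphere which bounds a contractible manifold is zero in $\Theta_d$ \cite{KeM}, \cite{S}.
\item\label{S4} Two orientation preserving embeddings of the closed $d$-disc in a closed connected oriented $d$-manifold are ambient isotopic \cite{P}.
\end{enumerate}

Let $W$ be a contractible $d$-manifold and $E$ a $d$-dimensional vector space, with $d\geq1$. Call a smooth map $\phi:W\to E$ an \emph{eventual diffeomorphism} iff it is proper and is a diffeomorphism over the complement of a compact set. Let $\Sigma(\phi)$ be $W\cup\{\infty\}$, with the smooth structure near $\infty$ pulled back from $E\cup\{\infty\}=S^d$. This is a homotopy sphere, and an orientation of $E$ orients it.

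If $\Sigma(\phi)$ is standard, then \ref{S4} gives a diffeomorphism $\Sigma(\phi)\to S^d$ equal to $\phi$ near $\infty$. In this case $\phi$ agrees with a diffeomorphism $W\to E$ outside a compact set.

Let $K\subseteq E$ be a large round ball. Then $\phi^{-1}(K)$ is $\Sigma(\phi)$ with an open disc removed. If $K$ is embedded, preserving orientation, in a closed oriented $d$-manifold $M$, then replacing $K$ by $\phi^{-1}(K)$ produces $M\#\Sigma(\phi)$. In particular, for an eventual diffeomorphism $\psi:E\to E$ preserving orientation near infinity,
\begin{equation}\label{additivity}
\Sigma(\psi\phi)\cong\Sigma(\psi)\#\Sigma(\phi).
\end{equation}

\subsection{The obstruction cocycle}

Keep the hypotheses of Theorem~\ref{thm:rigidity}. Call a lift $f$ of the marking \emph{$k$-good} iff $f_\sigma$ is a diffeomorphism for every $\sigma$ of codimension at most $k$.

Since $Z$ is compact, $f$ and all the $f_\sigma$ are proper. Lemma~\ref{lem:inverse} therefore has the following consequence.
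\begin{enumerate}[label=($*$)]
\item If $f_\sigma$ is a diffeomorphism over a neighborhood of $y$ in $O_\sigma$, then $f$ is an isomorphism over a neighborhood of $y$ in $Y(F)$.
\end{enumerate}
Suppose $f$ is $(d-1)$-good and $\sigma$ has codimension $d$. The closure of $O_\sigma$ is compact and is obtained by adding smaller strata. So $(*)$ shows that $f_\sigma$ is an eventual diffeomorphism.

Fix $d\geq7$. Let $C^k$ be the group of functions which assign an element of $\Theta_d$ to each pair $(\sigma,o)$, where $\sigma$ has codimension $k$ and $o$ is an orientation of $O_\sigma$, and which change sign with $o$. If $\sigma$ is a facet of $\tau$, then $\tau$ determines a ray in $O_\sigma$, and $O_\tau$ is the quotient by its span. Placing this ray first, an orientation $o$ of $O_\sigma$ induces an orientation $\partial o$ of $O_\tau$. Define $\delta:C^{k-1}\to C^k$ by
\[
(\delta c)(\sigma,o):=\sum_{\tau}c(\tau,\partial o),
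\]
where $\tau$ runs over the cones having $\sigma$ as a facet.

Up to signs and reindexing, $C^\bullet$ is the augmented cellular chain complex of the unit sphere of $V$, subdivided by $F$, with coefficients in $\Theta_d$. The term $C^0$ corresponds to the top cells. Thus $C^\bullet$ is exact in positive degrees.

A $(d-1)$-good lift $f$ defines $\theta(f)\in C^d$ by $\theta(f)(\sigma,o):=\Sigma(f_\sigma)$, oriented by $o$.

\begin{lem}\label{lem:cocycle}
We have $\delta\theta(f)=0$.
\end{lem}

\begin{proof}
Let $\rho$ have codimension $d+1$, and let $\sigma_1,\dots,\sigma_k$ be the cones having $\rho$ as a facet. Fix an orientation $o$ and a Euclidean norm on $O_\rho$. For each $i$ use orthogonal coordinates $(z,t)\in O_{\sigma_i}\times\RR$ on $O_\rho$, in which the ray of $\sigma_i$ is the positive $t$-axis.

Then $O_\rho\cup O_{\sigma_i}$ is a manifold with boundary, with boundary defining function $r=e^{-at}$ for some $a>0$. Because $f$ lifts a marking, $r\circ f$ is a boundary defining function on the manifold with boundary $Z_\rho\cup Z_{\sigma_i}$.

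Choose $c>1$ so that each $f_{\sigma_i}$ is a diffeomorphism over $\{|z|>c-1\}$. By $(*)$ and compactness, the following hold for all large $R$:
\begin{enumerate}[label=(\alph*)]
\item Near any point of norm at least $R$ outside the half-cylinders $\{|z|<c-\frac12,\ t>0\}$, the map $f_\rho$ is a diffeomorphism over its target.
\item The function $r\circ f$ has no critical points over the compact set $\{|z|\leq c,\ R\leq t\leq\infty\}$.
\end{enumerate}
Over the compact set in (b), choose a vector field on which $d(r\circ f)=1$, and on which $d(z\circ f)=0$ near $|z|=c$. Its flow gives a diffeomorphism
\begin{equation}\label{slices}
f_\rho^{-1}\{|z|\leq c,\ t=R\}\cong f_{\sigma_i}^{-1}\{|z|\leq c\}
\end{equation}
commuting with $z\circ f$ near the boundary.

For large $R$ the $k$ flat discs $\{|z|\leq2c,\ t=R\}$ have disjoint radial projections. So there is a smooth radial graph $S\subseteq O_\rho$ containing these discs, all of whose points have norm at least $R$. For $\lambda\geq1$, the dilate $\lambda S$ meets each half-cylinder $\{|z|\leq c,\ t>0\}$ in a level set of $t$. By (a) and (b), $f_\rho$ is transverse to every such $\lambda S$.

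Let $W$ be the preimage of the closed disc bounded by $S$. Since $f_\rho$ is proper, Ehresmann's theorem shows that $Z_\rho$ is obtained from the compact manifold $W$ by attaching $\partial W\times[1,\infty)$. Hence $W$ is contractible.

On the other hand, (a) and \eqref{slices} show that $\partial W=f_\rho^{-1}(S)$ is obtained from the standard sphere $S$ by replacing $k$ disjoint balls by their preimages under the $f_{\sigma_i}$. The boundary orientation of $S$ is $\partial o$ on each ball. So $\partial W$ is a homotopy sphere representing $(\delta\theta(f))(\rho,o)$. This class is zero by \ref{S3}.
\end{proof}

\begin{lem}\label{lem:coboundary}
For every $(d-1)$-good lift $f$ and every $c\in C^{d-1}$, there is a $(d-1)$-good lift $f'$ with $\theta(f')=\theta(f)+\delta c$.
\end{lem}

\begin{proof}
We may assume that $c$ is supported on one cone $\tau$. Let $\beta$ be a compactly supported diffeomorphism of $O_\tau$. Given an orientation of $O_\tau$, embed a ball containing the support of $\beta$ in the boundary of a $d$-disc, preserving orientation. Extend $\beta$ by the identity and use it to glue two discs. The resulting class in $\Theta_d$ changes sign with the orientation. By \ref{S3} and \ref{S4} every class arises in this way, so we can choose $\beta$ to produce $c(\tau,\cdot)$.

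Let $\kappa:Y(Q_\tau)\to[0,1]$ be smooth, compactly supported, and equal to $1$ near the vertex. In the splitting \eqref{splitting} of $Y(\tau)$, define
\[
b(y,z):=\big(y,\;z+\kappa(y)(\beta(z)-z)\big).
\]
Extended by the identity, this is an endomorphism of $Y(F)$ lifting the tautological marking. It acts by $\beta$ on $O_\tau$. The only other strata of dimension at most $d$ which it moves are the $O_\sigma$ with $\sigma$ a facet of $\tau$.

On such a stratum $O_\sigma=O_\tau\times\RR$, the map $b_\sigma$ is the identity for $t\ll0$ and for large $|z|$, and it is $\beta\times\Id$ for $t\gg0$. It is therefore an eventual diffeomorphism. Take a large smooth convex body in $O_\sigma$ with a flat top over the support of $\beta$. Then $b_\sigma$ maps the exterior of this body diffeomorphically to itself, acting on the boundary by $\beta$ on the top and by the identity elsewhere. So $\Sigma(b_\sigma)$, oriented by $o$, is $c(\tau,\partial o)$. By \eqref{additivity}, the lift $f':=b\circ f$ has the required property.
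\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigidity}]
A lift exists by Proposition~\ref{prop:lifts}. It is $0$-good because a contractible $0$-manifold is a point. Suppose we have a $(d-1)$-good lift $f$.

We first arrange that $\Sigma(f_\sigma)$ is standard for all $\sigma$ of codimension $d$. For $d=1,2,3,5,6$ this holds by \ref{S1}. For $d=4$, the closure of $Z_\sigma$ is the realization of a real KM fan, necessarily complete. The restriction of $f$ to it lifts a marking, so its tropicalization is injective on cones. By Lemma~\ref{lem:disc}, $\Sigma(f_\sigma)$ is a union of two discs, and \ref{S2} applies. For $d\geq7$, Lemma~\ref{lem:cocycle} and exactness of $C^\bullet$ show that $\theta(f)$ is a coboundary. Lemma~\ref{lem:coboundary} then lets us assume $\theta(f)=0$.

Each $f_\sigma$ now differs from a diffeomorphism by a compactly supported function $Z_\sigma\to O_\sigma$. Lift this function to $V$. Extend it to a smooth function on $Z$ with compact support in the open set $\bigcup_{\rho\leq\sigma}Z_\rho$. Translating $f$ by the extension makes $f_\sigma$ a diffeomorphism and does not affect any other stratum of dimension at most $d$. Doing so for every $\sigma$ of codimension $d$ gives a $d$-good lift.

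When $d$ reaches the rank of $F$, the lift is bijective. It is an isomorphism by Lemma~\ref{lem:inverse}.
\end{proof}

\section{The Essential Image}

\subsection{Toric log manifolds}

The interior of $Y(P)$ is the vector space $\Hom(P^{\rm gp},\RR)$, with coordinate $\ell$ defined by $\chi^p=e^{-\langle p,\ell\rangle}$. A vector field on the interior of a log manifold is \emph{logarithmic} iff in every chart its components in the coordinate $\ell$ extend smoothly to the chart. Two such coordinates differ locally by a linear map and a smooth function, and $\ell$-derivatives of smooth functions are smooth. So logarithmic vector fields are the sections of a vector bundle, the \emph{log tangent bundle}.

\begin{defn}
A \emph{toric log manifold} is a log manifold $Z$ with finitely many strata, together with an identification of its interior with a vector space $V$, such that translation extends to an action of $V$ on $Z$ and the constant vector fields trivialize the log tangent bundle. Morphisms of toric log manifolds are required to be linear on interiors.
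\end{defn}

The following lemma plays the part of Sumihiro's Theorem.

\begin{lem}\label{lem:Sumihiro}
Let $z$ be a point of a toric log manifold $Z$. There is a cone $\sigma\subseteq V$ with a lattice datum such that the identity of $V$ extends to an open embedding $Y(\sigma)\to Z$ with $z\in O_\sigma$.
\end{lem}

\begin{proof}
Choose a chart $U\subseteq Y(Q)\times\RR^d$ at $z$, cut out by a small box in $\RR^r\times\RR^d$. Let $(\ell,t)$ be the coordinates on its interior, and let $x$ be the coordinate with values in $V$. By hypothesis
\[
dx=a\,d\ell+b\,dt,
\]
where $(a,b)$ is an invertible matrix of smooth functions on $U$.

The $\ell$-derivatives of a smooth function vanish on the stratum of $z$. So the identity $\partial_ta=\partial_\ell b$ shows that $a$ has a constant value $B$ on this stratum. We claim that $g:=x-B\ell$ is smooth on $U$.

Choose $u\in\Hom(Q,\NN)$ positive on nonzero elements. For $s\in[0,1]$, let $\mu_s:U\to U$ multiply $\chi^q$ by $s^{u(q)}$ and fix $t$. The function $h:=(a-B)u$ vanishes on the image of $\mu_0$. Hence $h(\mu_sy)/s$ is smooth in $(s,y)$, and
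\[
k(y):=\int_0^1h(\mu_sy)\,\frac{ds}{s}
\]
is smooth on $U$. On the interior $\mu_s$ translates $\ell$ by $-(\log s)u$, so
\[
\lim_{s\to0}g(\mu_sy)=g(y)+k(y).
\]
If $y,y'$ are interior points with the same coordinate $t$, then $g(\mu_sy)-g(\mu_sy')$ is the integral of $(a-B)d\ell$ over a segment of fixed length which converges to a point of the stratum. It therefore tends to zero. Thus $g+k$ is a smooth function of $t$ alone, and the claim follows.

The map $B$ is injective. Let $\sigma$ be the image under $B$ of the cone dual to $Q$, with lattice datum $B(\Hom(Q^{\rm gp},\ZZ))$. Then $x=B\ell+g$ extends to a morphism $U\to Y(\sigma)$ lifting a marking. It is a local diffeomorphism on the stratum of $z$ because $(a,b)$ is invertible. By Lemma~\ref{lem:inverse} we may shrink $U$ so that it is a local isomorphism.

By translation, $x$ extends to an equivariant local isomorphism $V\cdot U\to Y(\sigma)$. Its image is an invariant open set meeting $O_\sigma$, so it is surjective. It is also injective. Otherwise two disjoint open sets would have overlapping images, and the overlap would contain an interior point with two preimages.
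\end{proof}

\begin{thm}\label{thm:image}
The functor $Y$ is an equivalence from real KM fans to toric log manifolds. A log manifold is isomorphic to the differential realization of a KM fan iff it admits the structure of a toric log manifold. The KM fan can be taken to be a lattice KM fan.
\end{thm}

\begin{proof}
Clearly $Y(F)$ is toric and $Y$ is faithful. If a morphism $f$ is linear on $V$, then $g_\sigma$ in \eqref{adapted} is linear and bounded on $\sigma$. So $f$ agrees with its tropicalization on each cone, and $Y$ is full.

Let $Z$ be toric. By Lemma~\ref{lem:Sumihiro}, orbits are open in strata, so the strata are the orbits. The smallest invariant open set containing a stratum is of the form $Y(\sigma)$. The relative interior of $\sigma$ consists of those $u$ for which $tu$ converges to a point of that stratum. The lattice datum is determined by which functions $e^{-\langle m,x\rangle}$ are sections of $\M$ there.

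We obtain finitely many cones with compatible lattice data, closed under passage to faces. Their relative interiors are disjoint because $Z$ is Hausdorff, so they form a real KM fan $F$. The embeddings of the lemma glue to an isomorphism $Y(F)\to Z$.

It remains to replace a real KM fan $F$ by a lattice KM fan without changing the log manifold $Y(F)$. Let $T$ be a completion as in Lemma~\ref{lem:completion}, and put $\Lambda:=\varinjlim T_\sigma$. Choose a lattice $N_0$ of full rank in $V$. Approximate the natural homomorphism $\Lambda\to V$ by a homomorphism $\alpha:\Lambda\to N_0\otimes\QQ$.

This defines a continuous map $A:V\to V$ which is linear on the cones of $T$. If the approximation is close, then $A-\Id$ has Lipschitz constant less than $1$, so $A$ is a homeomorphism. The images of the cones and lattice data of $T$ then form a complete KM fan $A(T)$ in the lattice $N_0+\alpha(\Lambda)$. Corollary~\ref{cor:complete} gives an isomorphism $Y(T)\to Y(A(T))$ with tropicalization $A$. It restricts to an isomorphism $Y(F)\to Y(A(F))$.
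\end{proof}

\subsection{The compact case}

For compact spaces there is a description which does not mention a group action.

\begin{thm}\label{thm:compactimage}
A compact log manifold $Z$ is the differential realization of a KM fan iff
\begin{enumerate}
\item $Z$ has a marking by a complete KM fan with every $Z_\sigma$ contractible, and
\item every four-dimensional face of $Z$ is the differential realization of a KM fan.
\end{enumerate}
Condition (1) implies condition (2) for all $Z$ iff every smooth homotopy $4$-sphere is diffeomorphic to $S^4$.
\end{thm}

\begin{proof}
The conditions are necessary by \S\ref{section:realfans} and sufficient by Theorem~\ref{thm:rigidity}. The proof of that theorem used (2) only to see that certain homotopy $4$-spheres are standard. So if all of them are standard, (1) suffices.

Conversely, suppose (1) always implies (2), and let $\Sigma$ be a homotopy $4$-sphere. Take a complete KM fan $F$ of rank four and form the connected sum $Z:=Y(F)\#\Sigma$ in the interior. Then $Z$ satisfies (1) and is its own four-dimensional face, so it is the realization of a complete fan.

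Let $f:Z\to Y(F)$ be the identity away from the connected sum region and map that region smoothly into a ball. Then $f$ lifts the marking and $\Sigma(f_0)\cong\Sigma$. By Lemma~\ref{lem:disc} this sphere is a union of two discs, so it is standard by \ref{S2}.
\end{proof}

\section{Fans Which Are Not Complete}

\subsection{Ends}

When $F$ is not complete, $Y(F)$ also retains information about the complement of the cones. Say that a space has \emph{simply connected ends} iff every compact subset lies in a compact subset whose complement has simply connected components.

\begin{lem}\label{lem:ends}
Let $F$ be a full subfan of a smooth complete real KM fan $T$. Let $W$ be the full simplicial subcomplex of $T$ on the rays not in $F$. Then $Y(F)$ has simply connected ends iff every component of $W$ is simply connected.
\end{lem}

\begin{proof}
Write points of a cone of $T$ in terms of its generators, with coordinates $t_\rho$. The space $Y(T)$ is glued from the cubes $\ov\sigma=[0,\infty]^{\dim\sigma}$. A point lies in the stratum of the cone spanned by the rays with $t_\rho=\infty$.

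Put $s:=\sum_{\rho\notin F}t_\rho$. Since $F$ is full, $Y(F)=\{s<\infty\}$, and the sets $\{s\leq c\}$ form a compact exhaustion. Shrinking the coordinates $t_\rho$ with $\rho\in F$ to zero retracts $\{c<s<\infty\}$ onto $W\times(c,\infty)$. So these neighborhoods of infinity have the homotopy type of $W$, and the inclusions between them are homotopy equivalences.

This proves one implication. For the other, simply connected ends force one of these inclusions to factor through a space with simply connected components.
\end{proof}

\begin{example}
In an affine hyperplane of $\RR^4$ not containing the origin, take a polygonal trefoil and a polygonal unknot with the same number of vertices, all rational. The cones over them define piecewise isomorphic smooth KM fans $F$, $F'$. For the completions of Lemma~\ref{lem:completion}, the complexes $W$ are deformation retracts of the two knot complements in $S^3$.

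By the proof of Lemma~\ref{lem:ends}, the fundamental groups at infinity of $Y(F)$ and $Y(F')$ are the trefoil group and $\ZZ$. So these spaces are not homeomorphic, although $Y(F)\times\RR^4\cong Y(F')\times\RR^4$.
\end{example}

\subsection{Undecidability}

\begin{thm}\label{thm:undecidable}
No algorithm decides, given two piecewise isomorphic smooth KM fans $F$, $F'$ in $\ZZ^7$, whether $Y(F)\cong Y(F')$.
\end{thm}

\begin{proof}
By a theorem of Novikov (see \cite{CL}), there is a computable sequence of triangulated PL homology $5$-spheres for which simple connectivity is undecidable. Let $\Sigma$ be a member of this sequence. Remove an open ball from $\Sigma$ and multiply by an interval. The result is an acyclic PL $6$-manifold $U$ with $\pi_1(U)=\pi_1(\Sigma)$. Its boundary $H$ is the double of the punctured $\Sigma$. Thus $H$ is a homology sphere and $\pi_1(H)\to\pi_1(U)$ is surjective.

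We look for smooth complete KM fans $T$, $T'$ in $\ZZ^7$, decompositions of their simplicial complexes
\[
T=B\cup(W_1\sqcup W_2),\qquad T'=B'\cup(W_1'\sqcup W_2'),
\]
and a simplicial isomorphism $B\cong B'$, with the following properties:
\begin{enumerate}[label=(\alph*)]
\item All the pieces are connected PL $6$-manifolds, and $B$ is PL homeomorphic to $H\times[0,1]$.
\item The $W_i$ meet $B$ exactly in their boundaries, which are the two components of $\partial B$. The subcomplex $W_1\sqcup W_2$ is full in $T$. The same holds in $T'$.
\item $W_2$ is PL homeomorphic to $U$, while $W_1$, $W_1'$ and $W_2'$ are simply connected.
\end{enumerate}

Such data exist. Indeed, every PL homology $5$-sphere bounds a contractible PL manifold \cite{Ke}; let $C$ be one bounded by $H$. Both
\[
C\cup(H\times[0,1])\cup U\quad\text{and}\quad C\cup(H\times[0,1])\cup C
\]
are simply connected homology $6$-spheres. They are therefore PL homeomorphic to the boundary of a $7$-simplex \cite{RS}. Triangulate them, identically on $H\times[0,1]$, so that the pieces are subcomplexes and these homeomorphisms are linear on simplices. Subdivide barycentrically to obtain fullness. Coning from the center of the simplex gives complete simplicial fans, and a small perturbation makes their rays rational.

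Whenever (a)--(c) hold, this can be verified in finite time. PL homeomorphism is witnessed by isomorphic subdivisions, the manifold condition by applying this to links, and simple connectivity by a finite derivation. An exhaustive search therefore computes such data from $\Sigma$.

Let $F$ be the full subfan of $T$ on the vertices outside $W_1\sqcup W_2$, and define $F'$ likewise. Thus $F$ consists of the simplices of $B$ disjoint from $\partial B$, so $F$ and $F'$ are piecewise isomorphic. We claim that $Y(F)\cong Y(F')$ iff $\Sigma$ is simply connected.

By Lemma~\ref{lem:ends}, $Y(F')$ has simply connected ends. The space $Y(F)$ has them only if $\pi_1(W_2)=\pi_1(\Sigma)$ is trivial. This proves one implication.

Suppose $\Sigma$ is simply connected, so that $H$ is too. Each $W_i$ and $W_i'$ is acyclic by Mayer-Vietoris, is simply connected, and has simply connected boundary. By the PL $h$-cobordism theorem \cite{RS} each is a $6$-ball. The isomorphism $\partial B\cong\partial B'$ therefore extends, by coning, to a PL homeomorphism $W_1\sqcup W_2\to W_1'\sqcup W_2'$. Subdivide so that it becomes simplicial.

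Since $\partial B$ is full in $B$, every simplex of $B$ is the join of a simplex of $\partial B$ and a simplex of $F$, either of which may be empty. Extend the subdivisions over $B$ and $B'$ by taking joins. We obtain simplicially isomorphic complete fans which still contain $F$ and $F'$, and the isomorphism takes $F$ to $F'$. Choose generators on the new rays. Corollary~\ref{cor:complete} gives an isomorphism between the realizations of these complete fans, and it restricts to $Y(F)\cong Y(F')$.
\end{proof}

\section{Technical Appendix}

\subsection{Comparison of categories}

In \cite[\S1.3]{GM}, $Y(P)$ is defined as the differentiable space representing homomorphisms from $P$ to non-negative functions. We check that for toric $P$ this agrees with \S\ref{section:logmanifolds}.

\begin{lem}\label{lem:reduced}
For a toric monoid $P$, sections of the structure sheaf and of the log structure of the log differentiable space $Y(P)$ are determined by the real valued functions they define. Hence log manifolds form a full subcategory of log differentiable spaces.
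\end{lem}

\begin{proof}
The differentiable space $Y(P)$ is a closed subspace of some $\RR^r$, so its functions are locally restrictions of smooth functions. A function on a differentiable space is zero if it is zero in every completed local ring. After localizing, we need only consider the vertex of $Y(Q)\times\RR^d$ with $Q$ sharp. Testing on local Artin $\RR$-algebras identifies the completed local ring there with $\RR[[Q]][[t_1,\dots,t_d]]$.

Suppose $g$ vanishes at all nearby points. Fix $u\in\Hom(Q,\NN)$ positive on nonzero elements. For an interior point $(y,t)$, consider the curve given for $s\geq0$ by multiplying $\chi^q(y)$ by $s^{u(q)}$ and $t$ by $s$. The pullback of $g$ to this curve has zero Taylor series at $s=0$. So each weighted homogeneous part of the Taylor series of $g$, an element of $\RR[Q][t]$, vanishes at every interior point. Distinct monomials are linearly independent functions on the interior, so the Taylor series is zero.

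Now suppose $e^g\chi^q=e^{g'}\chi^{q'}$ as functions near the vertex. Comparing orders of vanishing along the same curves gives $u(q)=u(q')$ for all such $u$. Hence $q=q'$, and then $g=g'$. Thus the log structure is the sheaf of functions $\M$ of \S\ref{section:logmanifolds}. A morphism between such spaces is consequently determined by its map on points, and the maps which occur are exactly those preserving $\M$.
\end{proof}

\end{document}
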